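\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amssymb,enumerate,parskip,hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\MIC}{MIC}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sp}{sp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
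\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Irregular logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the coherent sheaves with an integrable connection on an idealized smooth log scheme over $\CC$, with no restriction on their singularities at infinity. They correspond to Ogus' constructible sheaves on the Kato--Nakayama space equipped with a Stokes structure, and the correspondence computes their de Rham cohomology. This removes the regularity hypothesis from Achinger's Riemann--Hilbert correspondence and answers two of his questions. The main steps are a normal form on tubes of polynomial radius around the log strata, and the gluing of algebraic structures across these tubes.
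\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex variety and let $\MIC(X)$ be the category of coherent $\cO_X$-modules with an integrable connection. Deligne \cite{Del} proved that the regular objects of $\MIC(X)$ are classified by their local systems of horizontal sections. For the other objects one must also record a \emph{Stokes structure}, which describes the exponential growth of horizontal sections at infinity. On curves this goes back to Deligne and Malgrange \cite{DMR}. In higher dimension it rests on the resolution of turning points by Kedlaya and Mochizuki \cite{Ked2,Ked3,Moc1} and on the work of Mochizuki and Sabbah \cite{Moc2,Sab2}; the cohomological side is due to Sabbah and Hien \cite{Sab1,Hien}. D'Agnolo and Kashiwara \cite{DK} extended the theory to holonomic $D$-modules.

Now let $X$ be an \emph{idealized smooth} log scheme over $\CC$, that is, one which is \'etale locally a closed subscheme of a toric variety defined by monomials. Examples are normal crossings pairs, toroidal embeddings, and special fibers of semistable degenerations together with their infinitesimal neighborhoods. An object of $\MIC(X)$ has logarithmic poles and need not be locally free. Building on \cite{KN,IKN}, Ogus \cite{Ogus} identified the analytic connections with a category $L(X_\an)$ of graded constructible sheaves on the Kato--Nakayama space $X_{\log}$. Achinger \cite{Ach} defined regularity in this setting and proved the analogue of Deligne's theorem. Their results combine to
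\[
  \MIC_{\rm reg}(X)\isomto \MIC(X_\an)\isomto L(X_\an),
\]
compatibly with cohomology. In this article we describe the whole of $\MIC(X)$.

Three examples show what such a description must account for. Take the plane with coordinates $x,y$ and the log structure given by the line $Z=\{x=0\}$. Write $\Exp(\phi)=(\cO,d-d\phi)$ for the connection with horizontal section $e^\phi$. First, $\Exp(xy)$ is irregular although it is trivial on every infinitesimal neighborhood of $Z$. Second, the behavior at infinity cannot be prescribed independently on the strata: we shall see that no line bundle with connection is trivial off $Z$ and restricts to $\Exp(y)$ on $Z$. Third, consider $\cO s\oplus\cO_Z s'$ with $\nabla s=s'\,dy$ and $\nabla s'=-2ys'\,dy$. This extension splits analytically but not algebraically. Its Stokes multiplier is a morphism $\cO\to\cO_Z$ from the torsion-free part to the torsion part.

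We express all of this without choosing a compactification, by allowing only \emph{finite semialgebraic} open covers of $X(\CC)$. For complex valued functions on a set $S$, write $\psi\preceq\phi$ on $S$ if there is a $C\geq 1$ such that
\begin{equation}\label{eq:order}
  \operatorname{Re}(\psi-\phi)+C^{-1}|\psi-\phi|\leq C\quad\text{on $S$.}
\end{equation}

\begin{defin}[see Definition~\ref{def:stokes}]
A \emph{Stokes structure} on an object $V$ of $L(X_\an)$ consists of a finite semialgebraic open cover $\{W_i\}$ of $X(\CC)$ and decompositions $V|_{W_i}=\bigoplus_\phi V_{i,\phi}$ indexed by finitely many branches $\phi$ of algebraic functions. We require that $\psi\preceq\phi$ on the support of each transition map $V_{i,\phi}\to V_{j,\psi}$. Morphisms are subject to the same condition. The resulting category is denoted by $\St(X)$.
\end{defin}

The \emph{Stokes cohomology} $H^*_{\St}(X,V)$ is computed by those cochains on $X_{\log}$, with values in the degree zero part of $V$, whose $\phi$-components have supports on which $\phi\preceq 0$ (\S\ref{ss:comparison}).

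\begin{thm}\label{thm:main}
Let $X$ be an idealized smooth log scheme, separated and of finite type over $\CC$.
\begin{enumerate}[(a)]
\item \emph{(Existence Theorem~\ref{thm:existence})} Ogus' functor lifts to an equivalence of tensor categories
\[
  \RH\colon\MIC(X)\isomto\St(X),
\]
compatible with pullback.
\item \emph{(Comparison Theorem~\ref{thm:comparison})} For every $E$ in $\MIC(X)$ there is a natural isomorphism of finite dimensional vector spaces
\[
  H^*_{\rm dR}(X,E)\simeq H^*_{\St}(X,\RH(E)).
\]
\item \emph{(Theorem~\ref{thm:regular})} A connection $E$ is regular if and only if its Stokes structure is trivial. Regularity is equivalent to a moderate growth condition, and it can be tested on any open subset containing the associated points of $E$.
\end{enumerate}
\end{thm}

For trivial Stokes structures, (a) and (b) give a new proof of the Existence and Comparison Theorems of \cite{Ach}, which does not use compactifications of log schemes. Part (c) answers the questions in \cite[Remarks 4.7 and 4.16]{Ach}. For trivial log structures, the theorem is a reformulation of the results recalled in the first paragraph, and we use those results as input (Theorem~\ref{thm:classical}). We do not treat holonomic log $D$-modules \cite{KT} which are not $\cO$-coherent.

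The proof starts from Ogus' theorem that the germ of an analytic connection at a point has a canonical homogeneous model \cite[\S 2]{Ogus}. We show that for an algebraic connection, the isomorphism with the model converges on a tube around the entire stratum, whose radius shrinks only polynomially at infinity, and that it has moderate growth there (Proposition~\ref{prop:normal}). The model is a graded module in the category of classical connections on the stratum. Splitting the Stokes filtrations compatibly with the module structure yields a logarithmic Hukuhara--Turrittin theorem (Theorem~\ref{thm:decomposition}), and with it the functor $\RH$. For essential surjectivity, we algebraize separately along a closed stratum and on its complement. The Stokes structure forces the two algebraizations to agree meromorphically on a punctured tube, and this is enough to glue them.

Encoding growth by finite subanalytic covers is an idea of Kashiwara and Schapira \cite{KS}, and our atlases are close in spirit to the enhanced sheaves of \cite{DK} and the irregular constructible sheaves of \cite{Kuw}. Kato--Nakayama spaces also occur in the study of Stokes torsors in \cite{Cor}, where the log structure is placed along the polar divisor of a classical meromorphic connection.

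\section{Preliminaries}

Schemes are separated and of finite type over $\CC$, log schemes are fine and saturated, and \'etale means strict \'etale. We put $\bA_{P,K}=\Spec(P\to\CC[P]/(K))$ for an ideal $K$ of an fs monoid $P$. A log scheme is idealized smooth if \'etale locally it is \'etale over some $\bA_{P,K}$. A \emph{connection} is a coherent module with an integrable (logarithmic) connection, and $\DR$ denotes its de Rham complex.

\subsection{Semialgebraic sets}

For a scheme $X$, let $\wt X$ be the set of ultrafilters of semialgebraic subsets of $X(\CC)$, that is, the real spectrum. For $S$ semialgebraic put $\wt S=\{\alpha: S\in\alpha\}$. The sets $\wt W$ with $W$ open form a basis of a topology. \emph{Near $\alpha$} means on some open $W\in\alpha$. We use the following standard facts; see \cite[Chapters 7 and 9, Propositions 2.6.2 and 9.3.9]{BCR} and \cite{Delfs}.
\begin{enumerate}
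\item[(S1)] The space $\wt X$ is spectral, and any cover of a set $\wt S$ by sets $\wt S_i$ has a finite subcover. Sheaves on $\wt X$ are the same as sheaves for finite covers on the semialgebraic open subsets of $X(\CC)$.
\item[(S2)] An \'etale map $X'\to X$ induces a local homeomorphism $\wt{X'}\to\wt X$. This construction preserves surjections and fiber products of \'etale $X$-schemes.
\item[(S3)] The spaces $W$ and $\wt W$ have the same cohomology with constant coefficients. If $X$ is smooth, the $\wt W$ with $W$ contractible form a basis.
\item[(S4)] A continuous semialgebraic function on a closed semialgebraic subset of $\CC^n$ has polynomial growth.
\end{enumerate}

An \emph{\'etale neighborhood} of $\alpha$ is an \'etale $X'\to X$ with a lift of $\alpha$. Let $\cO_\alpha$ be the colimit of the rings $\cO(X')$. By (S2) its elements are germs of holomorphic functions near $\alpha$. An \emph{exponent} on a semialgebraic open $W$ is a holomorphic function whose germ at each $\alpha\in\wt W$ lies in $\cO_\alpha$.

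The relation \eqref{eq:order} is transitive, and $\psi\preceq\phi\preceq\psi$ means that $\psi-\phi$ is bounded. We write $\psi\preceq_\alpha\phi$ if $\psi\preceq\phi$ on some member of $\alpha$. For exponents it then holds near $\alpha$. By (S1), we have $\psi\preceq\phi$ on a semialgebraic set $S$ if and only if $\psi\preceq_\alpha\phi$ for all $\alpha\in\wt S$.

Let $Z$ be closed in an affine space, and put $\rho(z)=1+|z|$, where $|\cdot|$ is the maximum norm. A \emph{tube} is a set of the form
\[
  \{(z,x)\in Z(\CC)\times\CC^r : |x|<c\,\rho(z)^{-N}\},\qquad c>0,\ N\geq 0.
\]

\begin{lemma}\label{lem:tube}
Let $Y\to Z\times\bA^r$ be an \'etale map of affine schemes which is an isomorphism over $Z=Z\times 0$. Every semialgebraic neighborhood of $Z$ in $Y(\CC)$ contains one which maps isomorphically onto a tube.
\end{lemma}

\begin{proof}
Embed $Y$ in an affine space, and send $(z,x)$ to its preimage nearest to $z\in Y$, whenever there is exactly one. This partially defined map is semialgebraic. Around each point of $Z$ it is the local holomorphic section. It is therefore continuous, and so a holomorphic section, on a semialgebraic neighborhood of $Z$. Any such neighborhood contains a tube, by (S4) applied to the inverse of the distance from $(z,0)$ to the complement.
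\end{proof}

Any affine \'etale $Y\to Z\times\bA^r$ can be brought into this form by the following \emph{diagonal trick}. Let $Z'$ be the preimage of $Z\times0$. Replace $Z$ by $Z'$, and replace $Y$ by a principal open subset of $Y\times_Z Z'$ which meets $Z'\times_ZZ'$ exactly in the diagonal.

\subsection{Moderate functions}

\begin{defin}
Let $\alpha\in\wt X$. A germ of a holomorphic function near $\alpha$ is \emph{moderate} if it has the form $h(f_1,\dots,f_n)$, where:
\begin{enumerate}[(1)]
\item the $f_i\in\cO_\alpha$ tend to $0$ along $\alpha$, and $f_1,\dots,f_k$ are units, with arguments tending to $\vartheta_1,\dots,\vartheta_k$;
\item for some $\delta>0$ and $N$, the function $h$ is holomorphic and $O(|u_1\cdots u_k|^{-N})$ on the polysector given by $|u|<\delta$ and by $u_i\neq0$, $|\arg u_i-\vartheta_i|<\delta$ for $i\leq k$.
\end{enumerate}
We denote the ring of moderate germs by $\cA_\alpha$ or $\cA_{X,\alpha}$.
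\end{defin}

The ring $\cA_\alpha$ contains $\cO_\alpha$, and it contains $e^f$ for $f\in\cO_\alpha$ with $f\preceq_\alpha0$. It is stable under pullback along morphisms of schemes, and under algebraic vector fields by Cauchy's inequalities. Restriction to a closed subscheme containing $\alpha$ is surjective on moderate germs. Moderation is an open condition on $\alpha$: wherever $f$ lies in the polysector of size $\delta/2$, one can subtract from the $f_i$ their new limits.

For a coherent sheaf $F$ on $X$, let $F^\md$ be the sheaf on $\wt X$ of those sections of $F_\an$ whose germs are $\cA_\alpha$-linear combinations of algebraic sections. A linear map $F_\an\to G_\an$ defined near $\alpha$ is \emph{moderate} if it takes $F^\md_\alpha$ into $G^\md_\alpha$. This too is an open condition. A \emph{moderate isomorphism} is required to have a moderate inverse.

We relate this to the usual notion. Let $\ov U$ be an snc compactification of a smooth affine $U$, and let $\ov U_{\log}$ be its real oriented blowup along the boundary. By a \emph{sector} at $\vartheta\in\ov U_{\log}$ we mean the trace on $U(\CC)$ of a small neighborhood of $\vartheta$, chosen contractible and semialgebraic. Let $w$ be a local equation of the boundary. We write $\cA^\md_\vartheta$ for the ring of germs of holomorphic functions on sectors which are $O(|w|^{-N})$ for some $N$. Taking limits of ultrafilters defines a continuous map $\pi\colon\wt U\to\ov U_{\log}$.

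\begin{lemma}\label{lem:pi}
The fibers of $\pi$ are nonempty and connected, and $\cF\simeq R\pi_*\pi^{-1}\cF$ for every abelian sheaf $\cF$.
\end{lemma}

\begin{proof}
The fiber over $\vartheta$ is the intersection of the quasi-compact open sets $\wt S$, with $S$ a sector at $\vartheta$. These are cofinal with the preimages of the neighborhoods of $\vartheta$. Cohomology of spectral spaces commutes with such intersections. Hence
$(R^i\pi_*\pi^{-1}\cF)_\vartheta=H^i(\pi^{-1}(\vartheta),\cF_\vartheta)=\varinjlim H^i(\wt S,\cF_\vartheta)$,
and (S3) applies.
\end{proof}

A \emph{model} at $\alpha\in\wt Z$, for $Z$ smooth, is an snc compactification of an affine \'etale neighborhood of $\alpha$. It comes with the point $\vartheta=\pi(\alpha)$. Any two models are dominated by a third.

\begin{lemma}\label{lem:models}
Let $Z$ be smooth and let $\alpha\in\wt Z$.
\begin{enumerate}[(a)]
\item $\cA_{Z,\alpha}$ is the union of the rings $\cA^\md_\vartheta$ over all models.
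\item $\cA_{Z\times\bA^r,\alpha}$ consists of the germs of functions which are holomorphic and $O(|w|^{-N})$ on a set $\{z\in S,\ |x|<c|w(z)|^N\}$, for some model, sector $S$, and $c,N>0$.
\end{enumerate}
In particular, the Taylor coefficients in $x$ of a moderate germ are moderate.
\end{lemma}

\begin{proof}
(a) Given $h(f)$, choose a model on which the $f_i$ extend to maps to $\bP^1$ and $f_1,\dots,f_k$ are invertible off the boundary. The latter are then units times monomials, so their arguments are continuous at $\vartheta$, and $h(f)\in\cA^\md_\vartheta$. For the converse, take for the $f_i$ algebraic local coordinates adapted to the boundary.

(b) Given $h(f)$, use the diagonal trick and Lemma~\ref{lem:tube} to define the $f_i$ on a tube. Shrink the tube so that $|f_i(z,x)-f_i(z,0)|$ is uniformly small for all $i$, and $|f_i(z,x)/f_i(z,0)-1|$ is uniformly small for $i\leq k$. Then argue as in (a) with the functions $f_i(z,0)$. For the converse, adjoin the functions $x_j/w^N$ to the local coordinates.
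\end{proof}

\subsection{Moderate and algebraic sections}

\begin{prop}\label{prop:mero}
Let $F$ be a coherent sheaf on a scheme $\ov X$, let $H\subseteq\ov X$ be locally defined by one equation, and let $\Omega\subseteq\ov X(\CC)$ be semialgebraic and open. Every section $s\in F^\md(\Omega\setminus H)$ is meromorphic along $H$, that is, it comes from a section of $F_\an(*H)$ over $\Omega$. Consequently $F^\md(X(\CC))=F(X)$ for every coherent sheaf $F$ on a scheme $X$.
\end{prop}

\begin{proof}
The last assertion follows from the first by GAGA on the projective closures of affine open subsets. For the first, let $\ov X=\Spec R$ and $H=V(g)$. We may assume that $F$ has no $g$-torsion.

Meromorphy can be tested after an injection $F\subseteq F'$. Indeed, if $g^ks$ extends to a section of $F'_\an$, its image in $(F'/F)_\an$ is supported on $H$, and so is locally killed by a power of $g$. By primary decomposition we may thus assume that $F$ has a single associated prime $\mathfrak p$, and that $R$ acts faithfully. Put $Y=\Spec R/\mathfrak p$.

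We may replace $g$ by $gb$ for any $b\notin\mathfrak p$. Indeed, $b$ is a nonzerodivisor on $F_\an$, so the preceding paragraph applies to $F\subseteq b^{-k}F$. Hence we may assume that $Y_g$ is smooth, that $R_g\to(R/\mathfrak p)_g$ has a ring section $\sigma$, and that $F_g$ has a basis $(e_i)$ as a module over $(R/\mathfrak p)_g$ via $\sigma$.

Write $s=\sum\sigma(s_i)e_i$ with $s_i$ holomorphic on $\Omega\cap Y_g$. A tuple $f$ of elements of $\cO_\alpha$ has the form $\sigma(\bar f)+\eta$ with $\eta$ nilpotent. The finite Taylor expansion
\[
  h(f)=\sum_\nu\sigma\big((\partial^\nu h)(\bar f)\big)\,\eta^\nu/\nu!
\]
shows that the $s_i$ are moderate. By (S1), they are bounded by continuous semialgebraic functions on the members of a finite semialgebraic open cover of $\Omega\cap Y_g$. Shrinking this to a closed cover and using (S4), we find that $s_i=O(|g|^{-N})$ locally on $\Omega$. By Riemann's extension theorem on the normalization of $Y$, and since the conductor contains a power of $g$, the functions $g^Ns_i$ are holomorphic on $Y$ after increasing $N$.

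Finally, the subring of $R_g$ generated by $R$ and $\sigma(R/\mathfrak p)$ is finite over $R$, since $\sigma(\bar a)-a$ is nilpotent for $a\in R$. Thus $\sigma(g^Ns_i)$ is meromorphic on $\ov X$, and so is $s$.
\end{proof}

\subsection{Irregular connections on smooth schemes}

We need the following results. For $\vartheta\in\ov U_{\log}$, write $\psi\preceq_\vartheta\phi$ if $\psi\preceq\phi$ on a sector at $\vartheta$.

\begin{thm}\label{thm:classical}
Let $U$ be a smooth affine scheme.
\begin{enumerate}[(a)]
\item \emph{(\cite{Ked2,Ked3,Moc1}, \cite[Chapter 12]{Sab2})} Every connection $F$ on $U$ has good formal structure on some snc compactification $\ov U$. On such a compactification, for every $\vartheta\in\ov U_{\log}$, the connection $F\otimes\cA^\md_\vartheta$ is a direct sum of connections $\Exp(\phi)\otimes\cA^\md_\vartheta$. The $\phi$ are the irregular values of $F$. After extracting roots of the boundary coordinates, each is zero or the inverse of a unit times a nonconstant monomial in these coordinates.
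\item \emph{(\cite[\S 4]{Hien}, \cite[II.1.1]{Sab1})} If $F$ has good formal structure on $\ov U$, the complex $\DR(F\otimes\cA^\md)$ on $\ov U_{\log}$ has cohomology sheaves only in degree zero. The natural map from $H^*_{\rm dR}(U,F)$ to its hypercohomology is an isomorphism.
\item \emph{(\cite[\S 4]{Moc2}, \cite[Chapter 12]{Sab2}; see also \cite[\S 3.6]{Moc3})} Let $\Phi\subseteq\cO(U)$ be a finite set containing $0$. Suppose that the nonzero differences of its elements are units, and that they and their ratios extend to maps $\ov U\to\bP^1$. Let $L$ be a local system on $\ov U_{\log}$ with decompositions $L=\bigoplus_{\phi\in\Phi}L_\phi$ on the members of an open cover, such that the filtration $\bigoplus_{\psi\preceq_\vartheta\phi}L_\psi$ of each stalk is independent of the member. Then $L$ is the local system of a connection $F$ on $U$ with good formal structure and irregular values in $\Phi$, such that $\bigoplus_{\psi\preceq_\vartheta\phi}L_\psi$ consists of the horizontal sections $s$ with $e^{-\phi}s\in F\otimes\cA^\md_\vartheta$.
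\end{enumerate}
\end{thm}

In (c), the hypothesis implies that $\Phi$ is a good set of irregular values. The references produce a meromorphic connection on $\ov U_\an$, which is algebraic by the existence of a lattice \cite{Mal} and GAGA. For the functions in (a) and the differences in (c), the relation $f\preceq_\vartheta0$ is equivalent to $f\preceq_\alpha0$ for any $\alpha\in\pi^{-1}(\vartheta)$. This is because $f$ is either bounded or tends to infinity with an argument that is continuous at $\vartheta$.

\begin{remark}\label{rmk:algebraic}
The irregular values in (a) matter only modulo holomorphic functions, and they can be chosen algebraic, hence in $\cO_\alpha$. To see this, pass to the ramified cover, take algebraic local coordinates, and let $\Pi_i$ extract the polar part in the $i$-th boundary coordinate. Then $\Pi_i\phi$ is a Levelt--Turrittin exponent of $F$ at the generic point of the $i$-th boundary component, so its coefficients are algebraic functions. The $\Pi_j$ preserve algebraicity. Thus $\phi-\prod_i(1-\Pi_i)\phi$ is algebraic, and it differs from $\phi$ by a holomorphic function.
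\end{remark}

\section{Logarithmic connections near a stratum}

From now on $X$ is an idealized smooth log scheme.

\subsection{Ogus' correspondence and regular connections}

Let $W\subseteq X_\an$ be open, and let $\tau\colon W_{\log}\to W$ be its Kato--Nakayama space. An object of $L(W)$ is a sheaf $V$ on $W_{\log}$, graded by $\CC\otimes\ov{\mathcal M}{}^\gp_X$, of modules over the monoid algebra of $-\ov{\mathcal M}_X$ modulo the monomials vanishing on $X$. It is required to be locally constant over the log strata, to have finitely generated stalks compatible with cospecialization, and to have local monodromy eigenvalues prescribed by the grading \cite[Definition 3.2.4]{Ogus}. We write $V_0$ for its degree zero part.

\begin{thm}[{\cite[Theorem 3.4.2]{Ogus}; see \cite[Theorem 3.12]{Ach}}]\label{thm:ogus}
There is a tensor equivalence $\mathcal V\colon\MIC(W)\to L(W)$, compatible with pullback. There is moreover a complex $\DR^{\log}\cE$ on $W_{\log}$, additive in $\cE$ and compatible with restriction, with natural quasi-isomorphisms $\mathcal V(\cE)_0\to\DR^{\log}\cE$ and $\DR\cE\to R\tau_*\DR^{\log}\cE$.
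\end{thm}

In particular, the cohomology sheaves of $\DR\cE$ are local systems of finite rank along the log strata. The restriction of $\cE$ to a stratum is locally free, because locally it carries a classical connection \cite[\S 3.1]{Ach}. Hence the support of an object or a morphism of $\MIC(W)$ is a union of connected components of the intersections of $W$ with the strata. It is semialgebraic if $W$ is.

On a log stratum, a local splitting of the log structure turns a log connection into a classical one. A connection is \emph{regular} if the resulting classical connections are regular. This can be tested on any \'etale cover of the strata and with any splittings \cite[Lemma 4.3]{Ach}. Regular connections are stable under pullbacks, tensor products, quotients and extensions \cite[Corollary 4.4, Proposition 4.5]{Ach}.

\subsection{Frames and specialization}

A \emph{frame} on an affine $X$ is an \'etale map $X\to Z\times\bA_{P,K}$ which is an isomorphism over $Z\times0$. Here $Z$ is smooth and affine with trivial log structure, $P$ is sharp, and $K\neq P$. We regard $Z$ as a closed subscheme of $X$, with ideal $I$.

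Every $X$ has a finite \'etale cover by framed log schemes whose subschemes $Z$ already cover $X$. Indeed, localize an affine chart at a face and split off the units of the monoid. This gives an \'etale map to $T\times\bA_{P,K}$ with $T$ smooth and $P$ sharp, to which we apply the diagonal trick. So in questions local at $\alpha\in\wt X$ we may assume that $X$ is framed and that $\alpha\in\wt Z$.

Fix a frame. Choose nonzero generators $p_1,\dots,p_r$ of $P$, with corresponding functions $x_1,\dots,x_r$. They embed $Z\times\bA_{P,K}$ in $Z\times\bA^r$, and $X$ lifts to an affine \'etale $Y\to Z\times\bA^r$ \cite[Tag 04D1]{Stacks}. By Lemma~\ref{lem:tube} we identify a neighborhood of $Z$ in $X(\CC)$ with the trace of a tube on $Z\times\bA_{P,K}$.

The space $\ft=\Hom(P^\gp,\CC)$ acts on $X$ by log vector fields. Choose $\theta\in\ft$ such that the numbers $w_i=\theta(p_i)$ are positive integers, and put $t\cdot(z,x)=(z,t^{w_1}x_1,\dots,t^{w_r}x_r)$. An open set is \emph{star-shaped} if it is stable under all $t\in[0,1]$. Every $\alpha\in\wt Z$ has a basis of star-shaped semialgebraic neighborhoods $W$ with $W\cap Z$ contractible: given a neighborhood, take the points whose whole segment $[0,1]\cdot y$ lies in it, and shrink the base using (S3).

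\begin{lemma}\label{lem:star}
If $W$ is star-shaped and $\cE\in\MIC(W)$, then $R\Gamma(W,\DR\cE)\simeq R\Gamma(W\cap Z,(\DR\cE)|_{Z})$. In particular, the germ along $W\cap Z$ of a horizontal map between objects of $\MIC(W)$ extends uniquely to $W$.
\end{lemma}

\begin{proof}
Let $\cF$ be the extension by zero of the restriction of $\DR\cE$ to $W\setminus Z$, and let $h\colon[0,1]\times W\to W$ be the action. On each segment $[0,1]\times\{y\}$ the cohomology sheaves of $h^{-1}\cF$ are constant on $(0,1]$ and zero at $0$. So $R\Gamma([0,1]\times W,h^{-1}\cF)=0$ by proper base change. The identity of $R\Gamma(W,\cF)$ factors through this complex, which proves the first claim. For the second, apply $H^0$ to the internal Hom.
\end{proof}

Consider the Noetherian ring $\Gamma=\CC[P]/(K)\otimes\operatorname{Sym}\ft$, graded by $P^\gp\otimes\CC$ with $\ft$ in degree zero. A \emph{$\Gamma$-module} in $\MIC(Z)$ is a family $M=(M_\lambda)_{\lambda\in P^\gp\otimes\CC}$ of connections on $Z$ with a graded horizontal action of $\Gamma$. We require that finitely many $M_\lambda$ generate it and that $\ft$ acts nilpotently. Then $\bigoplus M_\lambda$ is a connection on $Z\times\bA_{P,K}$, with $\nabla_\xi=\xi(\lambda)+\xi$ on $M_\lambda$ for $\xi\in\ft$. Its pullback to $X$ is again denoted by $M$.

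In the same way, a $\Gamma$-module $Q$ in finite dimensional vector spaces defines a connection on $\bA_{P,K}$. Its pullback to $X$ is called \emph{constant}. By the graded prime filtration, $Q$ is a successive extension of connections
\begin{equation}\label{eq:simple}
  (\CC[G],d+\lambda),\qquad \text{$G$ a face of $P$ disjoint from $K$},\quad\lambda\in P^\gp\otimes\CC\subseteq\Omega^1.
\end{equation}

Now let $E\in\MIC(X)$. Each $E/I^nE$ is a connection on $Z$ with commuting horizontal endomorphisms $\nabla_\xi$. It is therefore a sum of generalized eigenspaces, indexed by weights $\lambda\in P^\gp\otimes\CC$. The weights of $I^nE/I^{n+1}E$ have the form $\mu+p_{i_1}+\dots+p_{i_n}$, with $\mu$ a weight of $E/IE$. Evaluating on $\theta$, we see that the weight $\lambda$ part of $E/I^nE$ is independent of $n\gg0$. We call it $\Sp(E)_\lambda$.

The $I$-adic completion of $E$ is $\prod_\lambda\Sp(E)_\lambda$. Thus the \emph{specialization} $\Sp(E)$ is a $\Gamma$-module, generated in the weights of $E/IE$, with the same completion as $E$. The functor $\Sp$ is exact by the Artin--Rees lemma. The same construction applies to analytic connections.

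\begin{lemma}\label{lem:reg}
Constant connections are regular. If $R$ is regular, so are the connections $\Sp(R)_\lambda$ on $Z$.
\end{lemma}

\begin{proof}
The connections \eqref{eq:simple} are quotients of $(\cO,d+\lambda)$. On each stratum of $\bA_{P,K}$, which is a torus, the latter is given by an invariant form, so it is regular. As a connection on $Z$, the module $I^nR/I^{n+1}R$ is a quotient of a sum of copies of $R/IR$. Hence $R/I^nR$ and its summands are regular.
\end{proof}

\subsection{The normal form on a tube}

Part (b) below is essentially due to Ogus. The uniform control in (a) is what we need at infinity.

\begin{prop}\label{prop:normal}
Let $X$ be framed.
\begin{enumerate}[(a)]
\item For $E\in\MIC(X)$, the identification of completions comes from a horizontal moderate isomorphism $\Sp(E)_\an\simeq E_\an$ on a semialgebraic neighborhood of $Z$.
\item For $W$ star-shaped and semialgebraic and $\cE\in\MIC(W)$, it comes from a unique isomorphism $\Sp(\cE)_\an\simeq\cE$ in $\MIC(W)$.
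\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $M=\Sp(E)$. A finite sum of the $M_\lambda$ generates $M$, and this sum is a direct summand of a free module $\cO(Z)^m$. Extend $\nabla_\theta$ by zero on a complement. We obtain a row $v=(v_1,\dots,v_m)$ of generators of $M$ and a matrix $B$ over $\cO(Z)$ with $\nabla_\theta v=vB$. Moreover $\chi(B)=0$ for a nonzero polynomial $\chi$ with constant coefficients. Thus $t^{\pm B}$ is a polynomial in $B$ whose coefficients are linear combinations of functions $t^\mu(\log t)^j$, and
\[
  \|t^{\pm B(z)}\|\leq C\rho(z)^a\,t^{-b}\qquad(0<t\leq1)
\]
for some $C,a,b>0$.

Choose an integer $k>2b$ such that $\chi(\nabla_\theta)$ is invertible on $I^nE/I^{n+1}E$ for all $n\geq k$. Choose a row $e$ of sections of $E$ with $e\equiv v$ modulo $I^k$. After shrinking $X$ around $Z$ these generate $E$, and $\nabla_\theta e=e(B+R)$ for a matrix $R$ with entries in $I^k$. Lift $R$ to a matrix with entries in $(x)^k\cO(Y)$. By Lemma~\ref{lem:tube}, after increasing $C$ and $a$ we have $\|R\|\leq C\rho^a|x|^k$ on a tube in $Z(\CC)\times\CC^r$.

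On bounded holomorphic matrices on this tube, define
\[
  (\mathcal TG)(y)=-\int_0^1t^{B}\,R(t\cdot y)\,G(t\cdot y)\,t^{-B}\,\frac{dt}{t}.
\]
Since $|t\cdot x|\leq t|x|$, we have
\[
  \|(\mathcal TG)(z,x)\|\leq\frac{C^3\rho(z)^{3a}|x|^k}{k-2b}\,\sup\|G\|.
\]
On a smaller tube $\mathcal T$ has norm at most $1/3$. So $G=1+\mathcal TG$ has a solution with $\|G-1\|\leq1/2$ and $G\equiv1$ modulo $(x)^k$. Evaluating the equation at $s\cdot y$ and differentiating at $s=1$ gives $\theta G+(B+R)G=GB$. Therefore $v'=eG$ generates $E_\an$ on the trace $W$ of the tube and satisfies $\nabla_\theta v'=v'B$.

At a point of $Z$, the stalks of $M_\an$ and $E_\an$ embed into their common $I$-adic completion. There $v'-v$ vanishes modulo $I^k$ and is killed by $\chi(\nabla_\theta)$, so it is zero by the choice of $k$. Thus $v\mapsto v'$ defines a horizontal isomorphism in some neighborhood of $Z$.

To extend this to $W$, consider a coherent analytic sheaf on $W$ on which $\theta$ acts with the Leibniz rule. Its annihilator is $\theta$-stable, so its support is invariant under the flow. If the support misses $Z$, it is therefore empty. Now the kernels $\mathcal K,\mathcal K'\subseteq\cO^m$ of $v$ and $v'$ are stable under $\theta+B$. Applying the observation to $(\mathcal K+\mathcal K')/(\mathcal K\cap\mathcal K')$ shows that $v\mapsto v'$ defines an isomorphism $\gamma$ on $W$. It commutes with $\nabla_\theta$, so the $\cO$-linear map $\nabla\gamma-\gamma\nabla$ commutes with the Lie derivative along $\theta$. Applying the observation to its image shows that $\gamma$ is horizontal.

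By Lemma~\ref{lem:models}(b), the entries of $G^{\pm1}$ are moderate at every point of $\wt Z$. Hence so are $\gamma^{\pm1}$. By openness and (S1), they are moderate on a semialgebraic neighborhood of $Z$.

(b) The same argument, applied locally on $Z$, gives the isomorphism near $W\cap Z$. It is determined by its completion, and it extends to $W$ by Lemma~\ref{lem:star}.
\end{proof}

\subsection{The Decomposition Theorem}

\begin{lemma}\label{lem:key}
Let $\alpha\in\wt X$, let $\phi,\psi\in\cO_\alpha$, and let $R,R'$ be regular connections on an \'etale neighborhood of $\alpha$. A horizontal map $u\colon(\Exp(\phi)\otimes R)_\an\to(\Exp(\psi)\otimes R')_\an$ defined near $\alpha$ is moderate at $\alpha$ if and only if $u=0$ near $\alpha$ or $\psi\preceq_\alpha\phi$.
\end{lemma}

\begin{proof}
Choose a frame with $\alpha\in\wt Z$. By Proposition~\ref{prop:normal} and Lemma~\ref{lem:reg}, we may replace $R,R'$ by $\Gamma$-modules $M,M'$ with regular components. We may also replace $\phi,\psi$ by the pullbacks of their restrictions to $Z$, since this changes them by germs bounded near $\alpha$.

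Put $f=\psi-\phi$. Then $u=e^fv$ with $v\colon M_\an\to M'_\an$ horizontal. By Lemma~\ref{lem:star}, $v$ is induced by its components $v_\lambda\colon M_{\lambda,\an}\to M'_{\lambda,\an}$ near $\alpha$ in $Z$. Horizontal sections of regular connections have moderate growth on sectors \cite[II 4.1]{Del}. So the $v_\lambda$ are moderate, and hence so is $v$. If $f\preceq_\alpha0$, it follows that $u$ is moderate.

Conversely, let $u$ be moderate and nonzero near $\alpha$. Then $v_\lambda\neq0$ for some $\lambda$, and $e^fv_\lambda$ is moderate on $Z$ by Lemma~\ref{lem:models}. Pairing with a horizontal section of the dual of $\underline{\Hom}(M_\lambda,M'_\lambda)$, we get $e^f\in\cA_{Z,\alpha}$. Hence $e^f\in\cA^\md_\vartheta$ on a model on which $f$ extends to a map to $\bP^1$. If $f$ is finite at the image of $\vartheta$, it is bounded and we are done. Otherwise $1/f$ is a unit times a nonconstant monomial, and $\arg f$ is continuous and open on the fiber of the real blowup through $\vartheta$. If we had $\cos\arg f(\vartheta)\geq0$, every sector would contain a direction in which $e^f$ grows exponentially. So $\cos\arg f(\vartheta)<0$, and $f\preceq_\alpha0$.
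\end{proof}

Let $Z$ be smooth and affine, $\alpha\in\wt Z$, and $F\in\MIC(Z)$. For $\phi\in\cO_\alpha$, taken modulo bounded germs, let $F_{\preceq\phi}$ be the space of germs of horizontal sections $s$ near $\alpha$ such that $e^{-\phi}s$ is moderate. Put $F_{\prec\phi}=\sum_{\psi\prec_\alpha\phi}F_{\preceq\psi}$ and $\gr_\phi F=F_{\preceq\phi}/F_{\prec\phi}$. By Theorem~\ref{thm:classical}(a) and Remark~\ref{rmk:algebraic}, there is a moderate isomorphism $F\simeq\bigoplus\Exp(\phi)\otimes L_\phi$ near $\alpha$, with vector spaces $L_\phi$. By Lemma~\ref{lem:key},
\begin{equation}\label{eq:split}
  F_{\preceq\phi}=\bigoplus_{\psi\preceq_\alpha\phi}e^\psi L_\psi.
\end{equation}

\begin{lemma}\label{lem:exact}
The functors $F\mapsto F_{\preceq\phi}$ and $F\mapsto\gr_\phi F$ are exact, and $H^i(\DR F^\md_\alpha)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The vanishing follows from Theorem~\ref{thm:classical}(b) and Lemma~\ref{lem:models}(a), because the models on which $F$ has good formal structure are cofinal. Applied to twists by $\Exp(-\phi)$, it gives the exactness of $F_{\preceq\phi}$. By \eqref{eq:split} and induction on $\phi$, the dimensions of $\gr_\phi F$ and $F_{\prec\phi}$ are additive in short exact sequences. The functor $F_{\prec\phi}$ preserves injections and surjections, so it is exact. Hence so is $\gr_\phi$.
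\end{proof}

\begin{thm}[Decomposition Theorem]\label{thm:decomposition}
Let $E\in\MIC(X)$ and $\alpha\in\wt X$. Near $\alpha$ there is a horizontal moderate isomorphism
\[
  E_\an\simeq\bigoplus_{\phi\in\Phi}(\Exp(\phi)\otimes R_\phi)_\an,
\]
where $\Phi\subseteq\cO_\alpha$ is finite and the $R_\phi$ are regular connections on an \'etale neighborhood of $\alpha$. If $X$ is framed and $\alpha\in\wt Z$, we may take the $\phi$ pulled back from $Z$ and the $R_\phi$ constant.
\end{thm}

\begin{proof}
It suffices to treat the framed case. By Proposition~\ref{prop:normal} we may assume that $E=M$ is a $\Gamma$-module. By Lemma~\ref{lem:exact}, $Q_\phi=\bigoplus_\lambda\gr_\phi M_\lambda$ is a $\Gamma$-module in vector spaces, generated in the same weights as $M$. In particular, it vanishes for all but finitely many $\phi$.

We claim that the surjection $M_{\preceq\phi}\to Q_\phi$ has a graded $\Gamma$-linear section $\sigma_\phi$. Choose a finite presentation of $Q_\phi$, with generators of weights $\lambda_i$ and relations of weights $\mu_j$. It defines a morphism $\bigoplus M_{\lambda_i}\to\bigoplus M_{\mu_j}$ in $\MIC(Z)$; let $H$ be its kernel. By Lemma~\ref{lem:exact},
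\[
  H_{\preceq\phi}=\Hom_\Gamma(Q_\phi,M_{\preceq\phi}),\qquad\gr_\phi H=\Hom_\Gamma(Q_\phi,Q_\phi),
\]
where $\Hom_\Gamma$ denotes graded maps. We take for $\sigma_\phi$ any lift of the identity.

In each weight $\lambda$, the map $\sum\sigma_\phi$ is block unitriangular with respect to a splitting \eqref{eq:split} for $M_\lambda$ and the order $\preceq_\alpha$. So is its inverse. By Lemma~\ref{lem:key} on $Z$, the maps $q\mapsto e^{-\phi}\sigma_\phi(q)$ therefore define a moderate isomorphism $\bigoplus_\phi\Exp(\phi)\otimes Q_{\phi,\lambda}\simeq M_\lambda$. These isomorphisms are $\Gamma$-linear, and all of them are defined on any contractible neighborhood of $\alpha$ in $Z$. They induce an isomorphism $\bigoplus(\Exp(\phi)\otimes Q_\phi)_\an\simeq M_\an$ near $\alpha$. It is moderate in both directions, because this can be checked on generators.
\end{proof}

\section{Stokes structures and the Riemann--Hilbert correspondence}

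\subsection{Stokes structures}

\begin{defin}\label{def:stokes}
Let $V$ be an object of $L(X_\an)$.
\begin{enumerate}[(a)]
\item A \emph{chart} for $V$ is a semialgebraic open $W\subseteq X(\CC)$ with a decomposition $V|_W=\bigoplus_\phi V_\phi$ in $L(W)$, indexed by finitely many exponents on $W$.
\item Given charts for $V$ on $W$ and for $V'$ on $W'$, a morphism $u\colon V\to V'$ is \emph{filtered} if $\psi\preceq\phi$ on the support in $W\cap W'$ of each component $u_{\psi\phi}\colon V_\phi\to V'_\psi$.
\item A \emph{Stokes structure} on $V$ is a finite family of charts covering $X(\CC)$, such that the identity is filtered for every ordered pair of them.
\end{enumerate}
The objects of $\St(X)$ are the objects of $L(X_\an)$ equipped with a Stokes structure. Its morphisms are the morphisms which are filtered for all pairs of charts.
\end{defin}

Supports are semialgebraic. So by (S1), $u$ is filtered if and only if it is \emph{filtered at every $\alpha$}, meaning that for all $\phi,\psi$, either $u_{\psi\phi}=0$ near $\alpha$ or $\psi\preceq_\alpha\phi$. This condition is open in $\alpha$ and stable under composition. It follows that $\St(X)$ is a category, and that at each $\alpha$ it suffices to test one pair of charts. Stokes structures pull back along morphisms of log schemes, and tensor products are formed by adding exponents. The \emph{trivial} Stokes structure has the single chart $X(\CC)$ with the single exponent $0$.

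By Theorem~\ref{thm:ogus}, replacing $L(-)$ by $\MIC(-)$ in the definition gives an equivalent category. We use this second form in the proofs.

Let $E\in\MIC(X)$. By Theorem~\ref{thm:decomposition}, openness of moderation and (S1), there are finitely many charts covering $X(\CC)$ which are given by moderate isomorphisms $E_\an\simeq\bigoplus(\Exp(\phi)\otimes R_\phi)_\an$ with $R_\phi$ regular. By Lemma~\ref{lem:key}, any two such charts are compatible. They define an object $\RH(E)$ of $\St(X)$, independent of the choices up to canonical isomorphism.

\begin{prop}\label{prop:ff}
A horizontal map $E_\an\to F_\an$ defined near $\alpha$ is filtered at $\alpha$ if and only if it is moderate at $\alpha$. The construction $\RH$ is a fully faithful functor, compatible with tensor products and pullbacks.
\end{prop}

\begin{proof}
The first assertion is Lemma~\ref{lem:key}. By Proposition~\ref{prop:mero}, the maps which are moderate everywhere are exactly the algebraic ones. Tensor products and pullbacks preserve moderate isomorphisms and regular connections.
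\end{proof}

Suppose that $X$ is framed. The charts of a Stokes structure on $\cE$ induce charts $\bigoplus_\phi\Sp(\cE_\phi)_\lambda$ for $\Sp(\cE)_\lambda$, with exponents $\phi|_Z$. Specialization does not enlarge supports, so $\Sp(\cE)_\lambda$ becomes an object of $\St(Z)$. The ring $\Gamma$ acts diagonally in each chart, hence by filtered maps.

\begin{lemma}\label{lem:sp}
We have $\Sp(\RH(E))_\lambda=\RH(\Sp(E)_\lambda)$ for $E\in\MIC(X)$. A horizontal map $u$ between objects of $\St(X)$, defined near $\alpha\in\wt Z$, is filtered at $\alpha$ if and only if all $\Sp(u)_\lambda$ are.
\end{lemma}

\begin{proof}
The first assertion is visible in the charts constructed in the proof of Theorem~\ref{thm:decomposition}. For the second, work on a star-shaped neighborhood $W$ with $W\cap Z$ connected. If $u_{\psi\phi}\neq0$, then $\Sp(u_{\psi\phi})_\lambda\neq0$ for some $\lambda$, by Lemma~\ref{lem:star} and Krull's intersection theorem. Being horizontal, this map vanishes nowhere on $W\cap Z$. So $u_{\psi\phi}$ vanishes near $\alpha$ if and only if all its specializations do.
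\end{proof}

\subsection{The Existence Theorem}

\begin{thm}[Existence Theorem]\label{thm:existence}
The functor $\RH\colon\MIC(X)\to\St(X)$ is an equivalence.
\end{thm}

\begin{proof}
It remains to show that every object $\cE$ of $\St(X)$ is in the essential image. By full faithfulness and descent, this can be checked on an \'etale cover. We use induction on the maximal rank of the stalks of $\ov{\mathcal M}{}^\gp_X$. In Steps 1 and 2 this rank is zero, and $X$ is smooth, affine and connected.

\emph{Step 1: algebraization on a dense open subset.} We may assume that the charts are connected. Each exponent then satisfies a polynomial equation over $\CC(X)$. Choose a dense principal open $U\subseteq X$ and a connected finite \'etale cover $U'\to U$ on which these polynomials split. Let $\Phi\subseteq\cO(U')$ consist of their roots and $0$. After shrinking $U$ and choosing a suitable compactification $\ov{U'}$, the set $\Phi$ is as in Theorem~\ref{thm:classical}(c). On the connected components of the pulled back charts, all exponents belong to $\Phi$.

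Let $L$ be the local system of $\cE$ on $U'$, and let $S$ be a sector at $\vartheta\in\ov{U'}_{\log}$. For each $\alpha\in\pi^{-1}(\vartheta)$, the Stokes structure gives a filtration of $L(S)$ indexed by $\Phi$ with the order $\preceq_\alpha$, which equals $\preceq_\vartheta$. This filtration is locally constant in $\alpha$, hence constant by Lemma~\ref{lem:pi}. Choose a splitting of it and regard it as a chart on $S$. It is compatible with the Stokes structure at every point of $\pi^{-1}(\vartheta)$. By openness and (S1), it is compatible on a smaller sector.

These charts on sectors satisfy the hypothesis of Theorem~\ref{thm:classical}(c). That theorem shows that $\cE|_{U'}$ is in the essential image. By descent, $\cE|_U\simeq\RH(F)$ for a connection $F$ on $U$.

\emph{Step 2: extension across a divisor.} Let $j\colon U\to X$ be the inclusion and put $D=X\setminus U$. On a small ball $\Omega$ around a point of $D$ the exponents of a chart are bounded. So a horizontal basis gives a filtered isomorphism $\RH(\cO^m)\simeq\cE$ on $\Omega$, with filtered inverse. By Propositions~\ref{prop:ff} and~\ref{prop:mero}, the resulting isomorphism $\cO^m\simeq F_\an$ on $\Omega\setminus D$ is meromorphic along $D$ in both directions. Thus $(j_*F)_\an=\cE(*D)$.

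Minimal extensions of holonomic $D$-modules commute with analytification, since duality and localization do. Hence $E=j_{!*}F$ has analytification $\cE$. Its characteristic variety is contained in the zero section, so $E$ is a connection. The isomorphism $\RH(E)\simeq\cE$ is filtered in both directions over $U$. The supports of its components are unions of connected components of their domains, so the inequalities \eqref{eq:order} extend across $D$ by continuity. This settles the case of rank zero.

\emph{Step 3: the two algebraizations.} Now let $X$ be framed with $P\neq0$, and let $j\colon U=X\setminus Z\to X$. By induction, $\cE|_U\simeq\RH(F)$ with $F\in\MIC(U)$. By the rank zero case, the objects $\Sp(\cE)_\lambda$ of $\St(Z)$ and the action of $\Gamma$ come from a $\Gamma$-module $M$ in $\MIC(Z)$.

Proposition~\ref{prop:normal}(b) identifies $M_\an$ with $\cE$ on a semialgebraic neighborhood $W$ of $Z$. By Lemma~\ref{lem:sp}, this identification is filtered in both directions at every point of $\wt Z$. After shrinking $W$, the same holds on $W$. By Proposition~\ref{prop:ff} we obtain a moderate isomorphism
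\[
  u\colon M_\an\isomto F_\an\quad\text{on }W\setminus Z.
\]

\emph{Step 4: meromorphy along the stratum.} We claim that there is a coherent extension $G\subseteq j_*F$ of $F$ such that $u$ extends to a map $M_\an\to G_\an$ on $W$ which is algebraic modulo every power of $I$.

Embed $X$ as a closed subscheme of $\bA^d$ with coordinates $y_1,\dots,y_d$, and put $y_0=1$. Apply (S4) to $1/|x|$ on $X(\CC)\setminus W$. It gives $c,N>0$ such that $W$ contains the set where $|x_iy_l^N|<c$ for all $i,l$. Let $\ov X$ be the scheme-theoretic closure of $X$ in $\bP^d\times\prod_{i,l}\bP^1$ under the map $(y,(x_iy_l^N))$. The boundary $H=\ov X\setminus X$ is the preimage of a hyperplane. The inequalities $|x_iy_l^N|<c$ define a semialgebraic open $\Omega\subseteq\ov X(\CC)$. It contains the compact closure $\ov Z$ of $Z$, and $\Omega\cap X\subseteq W$.

Start with any coherent extension $G\subseteq j_*F$ and extend it to a coherent sheaf on $\ov X$. Let $m$ be one of finitely many generators of $M$, and put $s=u(m)$. By Proposition~\ref{prop:mero}, $s$ is meromorphic on $\Omega$ along $H\cup\{x_i=0\}$ for each $i$. Sections of $G_\an$ supported on $\{x_i=0\}$ are killed by a fixed power of $x_i$, since this is true for $G$. Hence, locally on $\Omega$ and for $k$ large, $x_i^ks$ extends across $Z$ to a section of $G_\an$ meromorphic along $H$. The extension is unique because $G$ has no $I$-torsion. By compactness, a single $k$ works on a neighborhood of $\ov Z$, for all $i$ and $m$.

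Put $J=(x_1^k,\dots,x_r^k)$ and $G'=\underline{\Hom}(J,G)\subseteq G^r$. This is again a coherent extension of $F$ inside $j_*F$, and $G^r/G'$ has no $I$-torsion. So the tuple $(x_i^ks)_i$ is a section of $G'_\an$ extending $s$. It is meromorphic along $H$ near $\ov Z$, since this can be tested in $G^r$. Its restrictions to the infinitesimal neighborhoods of the projective scheme $\ov Z$ are algebraic by GAGA. Replacing $G$ by $G'$ proves the claim.

\emph{Step 5: gluing.} We now have a map $\cE\to G_\an$ on all of $X_\an$. Its kernel is the analytification of the $I$-power torsion of $M$. By the Artin--Rees lemma, for $n$ large the map
\[
  \cE\longrightarrow T_\an,\qquad T=G\oplus M/I^nM,
\]
is injective. It is an isomorphism over $U$, and its reductions $M/I^lM\to T/I^lT$ are algebraic for all $l$.

Let $\mathcal Q$ be its cokernel. The sets $\supp(I^l\mathcal Q)=\supp(I^l\mathcal Q/I^{l+1}\mathcal Q)$ are Zariski closed in $Z$. They decrease and have empty intersection, so $I^l\mathcal Q=0$ for some $l$. Let $E\subseteq T$ be the preimage of the image of $M/I^lM\to T/I^lT$. Then $E_\an=\cE$.

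The subsheaf $E$ of $j_*F\oplus M/I^nM$ is stable under the connection, as this holds after analytification. Thus $E\in\MIC(X)$ and $E|_U=F$. The isomorphisms $M/I^kM\simeq E/I^kE$ are algebraic, because $E/I^kE$ is a quotient of the subsheaf $E/I^{k+l}T$ of $T/I^{k+l}T$. Hence $\Sp(E)=M$. The identification $\RH(E)\simeq\cE$ is therefore filtered in both directions: on $\wt U$ by construction, and on $\wt Z$ by Lemma~\ref{lem:sp}.
\end{proof}

\subsection{The Comparison Theorem}\label{ss:comparison}

Let $\Psi$ be an additive functor from $\MIC(W)\simeq L(W)$ to sheaves on $W$, compatible with restriction to open subsets. For an object $\cE$ of $\St(X)$, let $\Psi(\cE)_{\preceq0}$ consist of the sections $s$ such that, in every chart and for every $\phi$, we have $\phi\preceq0$ on the support of the component $s_\phi$. This is a sheaf on $\wt X$. By transitivity of $\preceq$, it is functorial in $\cE$, and inside one chart the condition for that chart suffices. So for $W$ contained in a chart,
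\begin{equation}\label{eq:supports}
  \Psi(\cE)_{\preceq0}(W)=\bigoplus_\phi\varinjlim_C\Gamma_{S_{\phi,C}}(W,\Psi(\cE_\phi)),\qquad S_{\phi,C}=\{\operatorname{Re}\phi+|\phi|/C\leq C\}.
\end{equation}
The stalk at $\alpha$ is the sum, over $\phi\preceq_\alpha0$, of the spaces of germs of $\Psi(\cE_\phi)$ near $\alpha$.

Let $\cC^\bullet$ denote the Godement resolution.

\begin{defin}
For $V\in\St(X)$, the \emph{Stokes cohomology} $H^*_{\St}(X,V)$ is the cohomology of the complex of global sections of $(\tau_*\cC^\bullet V_0)_{\preceq0}$.
\end{defin}

Put $B(\cE)=(\cC^\bullet\DR\cE)_{\preceq0}$.

\begin{lemma}\label{lem:betti}
We have $H^*_{\St}(X,\mathcal V(\cE))\simeq H^*(\wt X,B(\cE))$, and these spaces are finite dimensional.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:ogus} gives natural quasi-isomorphisms of bounded below complexes of flabby sheaves
\[
  \cC^\bullet\DR\cE\longrightarrow\tau_*\cC^\bullet\DR^{\log}\cE\longleftarrow\tau_*\cC^\bullet\mathcal V(\cE)_0.
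\]
By \eqref{eq:supports} they remain quasi-isomorphisms after applying $(-)_{\preceq0}$. The terms of the resulting complexes are modules over the sheaf of all functions $X(\CC)\to\CC$. They are therefore acyclic on each $\wt W$, by partitions of unity. This gives the isomorphism.

For finiteness, a finite \v Cech cover reduces us to the spaces $\varinjlim_CH^*_{S_{\phi,C}}(W,\DR\cE_\phi)$. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the pairs $(W,S_{\phi,C})$ with their log stratifications fall into finitely many homeomorphism types. They thus admit compatible triangulations with a bounded number of simplices. So the terms of the colimit have bounded dimension.
\end{proof}

For $E\in\MIC(X)$ we have natural maps of complexes on $\wt X$
\begin{equation}\label{eq:zigzag}
  \DR E^\md\longleftarrow\DR E^\md\cap(\DR E_\an)_{\preceq0}\longrightarrow B(\RH(E)).
\end{equation}
For a vector space $N$ with an action of $\ft$, let $\Kos(N)=N\otimes\bigwedge^\bullet\ft^\vee$ be its Koszul complex.

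\begin{prop}[Poincar\'e lemma]\label{prop:poincare}
The maps \eqref{eq:zigzag} are quasi-isomorphisms. If $X$ is framed and $\alpha\in\wt Z$, the natural map from $\Kos((\Sp(E)_0)_{\preceq0})$ to the stalk at $\alpha$ of each of the three complexes is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:decomposition} we may assume that $X$ is framed, that $\alpha\in\wt Z$, and that $E=\Exp(\phi)\otimes Q$ with $Q$ constant and $\phi$ pulled back from $Z$. Let $Q'=\bigoplus_{\theta(\lambda)=0}Q_\lambda$, a finite dimensional space. By Lemma~\ref{lem:models}, taking the $Q'$-component of the expansion along $Z$ splits $E^\md_\alpha$ as $(\cA_{Z,\alpha}\otimes Q')\oplus E''$, compatibly with the connection.

We claim that $\nabla_\theta$ is bijective on $E''$. An element of the kernel has zero expansion along $Z$ and flow-invariant support, so it vanishes. For surjectivity, let $Q^1$ be a finite sum of weight spaces generating $Q$, and let $A$ be the action of $\nabla_\theta$ on it. Lift $s\in E''$ to a series $\sum_\nu a_\nu(z)x^\nu$ with values in $Q^1$, on a set as in Lemma~\ref{lem:models}(b). The operator $\nabla_\theta$ acts on the $\nu$-th term by $A_\nu=A+\sum w_i\nu_i$. Only finitely many $A_\nu$ are singular. The parts of the terms lying in their generalized kernels add up to the $Q'$-component of $s$, which is zero, so we may delete them. On the remaining parts the inverses $A_\nu^{-1}$ are uniformly bounded. By Cauchy's inequalities, $\sum A_\nu^{-1}a_\nu x^\nu$ converges with moderate growth after halving $c$. It is a preimage of $s$.

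By Cartan's formula, the summand of $\DR E^\md_\alpha$ with coefficients in $E''$ is acyclic. The other summand is $\DR_Z(\Exp(\phi)^\md_\alpha)\otimes\Kos(Q')$. The complex $\Kos(Q_\lambda)$ is acyclic for $\lambda\neq0$. By Lemmas~\ref{lem:key} and~\ref{lem:exact}, $\DR E^\md_\alpha$ is therefore quasi-isomorphic to $e^\phi\Kos(Q_0)$ if $\phi\preceq_\alpha0$, and is acyclic otherwise.

In the second case the other two stalks in \eqref{eq:zigzag} are zero. In the first case the left arrow is an equality, and the stalk on the right is $\varinjlim_WR\Gamma(W,\DR E_\an)$. Our computation, applied at the ordinary points of $Z$, shows that $e^\phi\Kos(Q_0)\to(\DR E_\an)|_Z$ is a quasi-isomorphism. We conclude by Lemma~\ref{lem:star}, taking $W$ star-shaped with $W\cap Z$ contractible.
\end{proof}

\begin{thm}[Comparison Theorem]\label{thm:comparison}
For $E\in\MIC(X)$ there is a natural isomorphism $H^*_{\rm dR}(X,E)\simeq H^*_{\St}(X,\RH(E))$. In particular, $H^*_{\rm dR}(X,E)$ is finite dimensional.
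\end{thm}

\begin{proof}
Let $T(E)$ be the cone of $R\Gamma(X,\DR E)\to R\Gamma(\wt X,\DR E^\md)$. By Lemma~\ref{lem:betti} and Proposition~\ref{prop:poincare}, we must show that $T(E)$ is acyclic.

\emph{Step 1: reductions.} The functor $E\mapsto(\Sp(E)_0)_{\preceq0}$ is exact by Lemma~\ref{lem:exact}. So by Proposition~\ref{prop:poincare}, $T$ takes short exact sequences to exact triangles. Both terms of the cone satisfy \'etale descent, the second by (S2). We may therefore assume that $X$ is affine and \'etale over some $\bA_{P,K}$.

\emph{Step 2: a single stratum.} Suppose first that the log structure is trivial. Choose a compactification on which $E$ has good formal structure. The map $\pi^{-1}\DR(E\otimes\cA^\md)\to\DR E^\md$ is a quasi-isomorphism: both sides are concentrated in degree zero, where they agree because $\phi\preceq_\vartheta0$ and $\phi\preceq_\alpha0$ are equivalent for the irregular values. So $T(E)$ is acyclic by Theorem~\ref{thm:classical}(b) and Lemma~\ref{lem:pi}.

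Suppose next that $E$ is supported on a closed stratum $Z$. Filtering by powers of its ideal, we may assume that $X=Z$. The chart splits the log structure. The complexes $\DR E$ and $\DR E^\md$ then have compatible finite filtrations, whose graded pieces are shifted sums of copies of the corresponding complexes for the underlying classical connection. So $T(E)$ is acyclic.

\emph{Step 3: induction on the support.} We argue by induction on the number of faces of $P$ whose strata meet $\supp E$. Let $F$ be maximal among these faces, and let $f$ be the monomial given by an element which generates $F$ as a face. Then $E|_{X_f}$ is supported on the stratum of $F$, which is closed in $X_f$. So $T(E|_{X_f})$ is acyclic by Step 2.

Put $E_n=(E,\nabla-n\,d\log f)$. Multiplication by $f$ is a morphism $E_n\to E_{n+1}$ whose kernel and cokernel meet fewer strata. By induction, $T(E)\simeq T(E_n)$ for all $n$. It suffices to show that $\varinjlim T(E_n)\to T(E|_{X_f})$ is a quasi-isomorphism. On the algebraic term of the cone this is clear.

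On the other term we use Proposition~\ref{prop:poincare}. The objects $\RH(E_n)$ have the same charts and exponents as $\RH(E)$. We apply a finite \v Cech cover, formula \eqref{eq:supports}, and the exact triangle for cohomology with supports. This reduces us to proving that
\begin{equation}\label{eq:loc}
  \varinjlim_nR\Gamma(W,\DR\cE_n)\longrightarrow R\Gamma(W\cap X_f,\DR\cE)
\end{equation}
is a quasi-isomorphism, for $W$ semialgebraic and open and $\cE$ a direct summand of $E_\an|_W$.

\emph{Step 4: proof of \eqref{eq:loc}.} This is a variant of \cite[Theorem 3.4.10]{Ogus}. All the complexes $\DR\cE_n$ are constructible for one finite triangulation of $W$, so $R\Gamma(W,-)$ commutes with the colimit. It is enough to show that $\varinjlim\DR\cE_n\to Rj_*j^{-1}\DR\cE$ is a quasi-isomorphism at each point $y$ with $f(y)=0$, where $j$ is the inclusion of $W\cap X_f$.

Change notation by taking a frame at $y$. By Proposition~\ref{prop:normal}(b), $\cE$ is constant around $y$, and up to a unit $f=x^p$ with $p\in P$. By d\'evissage we may assume that $\cE$ is one of the connections $(\CC[G],d+\lambda)$ in \eqref{eq:simple}. If $p\notin G$, both sides vanish. If $p\in G$, the maximality of $F$ implies that $p$ generates $G$ as a face.

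By Proposition~\ref{prop:poincare} at $y$, the left stalk is the Koszul complex of the weight zero part of $(\CC[G^\gp],d+\lambda)$. This is $x^{-\lambda}\bigwedge^\bullet\ft^\vee$ if $\lambda\in G^\gp$, and zero otherwise. To compute the right stalk, choose a complement of $G^\gp$ in $P^\gp$ and write $\lambda=\lambda_1+\lambda_2$ accordingly. A small standard neighborhood of $y$ meets the stratum of $G$ in a set homotopy equivalent to $\Hom(G^\gp,S^1)$. So the right stalk is the cohomology of this torus with coefficients in the local system of $d+\lambda_1$, tensored with the Koszul complex of $\lambda_2$. It vanishes unless $\lambda_1\in G^\gp$ and $\lambda_2=0$. In that case its cohomology is again $x^{-\lambda}\bigwedge^\bullet\ft^\vee$, and the map is the identity.
\end{proof}

\section{Regularity and growth}

A logarithmic connection may have no nonzero horizontal sections near a stratum, so a growth criterion cannot be stated with these alone. We use horizontal maps from constant connections instead. When the log structure is trivial, condition (c) below is Deligne's condition that horizontal sections have moderate growth.

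\begin{thm}\label{thm:regular}
For $E\in\MIC(X)$ the following are equivalent.
\begin{enumerate}[(a)]
\item $E$ is regular.
\item The Stokes structure of $\RH(E)$ is equivalent to the trivial one, that is, in every chart each $\phi$ is bounded on the support of $\cE_\phi$.
\item For every framed $X'$ \'etale over $X$ and every constant connection $Q$ on $X'$, every horizontal map $Q_\an\to E_\an$ on a semialgebraic open subset of $X'(\CC)$ is moderate.
\item $E|_U$ is regular for some open $U\subseteq X$ containing the associated points of $E$.
\end{enumerate}
\end{thm}

\begin{proof}
If $E$ is regular, then $E=\Exp(0)\otimes E$ is a chart of the kind defining $\RH(E)$. So (a) implies (b). If (b) holds, every map as in (c) is filtered, because $Q$ is regular. It is then moderate by Proposition~\ref{prop:ff}.

Assume (c). Take a frame and a point $\alpha\in\wt Z$, and let $Q$ be the $\Gamma$-module of germs of horizontal sections of $\Sp(E)$ near $\alpha$. Proposition~\ref{prop:normal} gives a horizontal isomorphism $Q_\an\to E_\an$ near $\alpha$, and this map is moderate by (c). Reducing modulo $I$, we see that all horizontal sections of $E/IE$ near $\alpha$ are moderate. So the irregular values of $E/IE$ satisfy $\phi\preceq_\vartheta0$ at every $\vartheta$. The argument of a nonzero irregular value takes all values as $\vartheta$ moves in a fiber of the real blowup. Hence all irregular values vanish and $E/IE$ is regular. The schemes $Z$ cover the strata of $X$, so (a) follows.

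Clearly (a) implies (d). Assume (d), and consider a chart $\bigoplus\cE_\phi$ of $\RH(E)$. By the implication from (a) to (b) on $U$, the function $\phi$ is bounded on $U\cap\supp\cE_\phi$. The sheaf $E_\an$ has no nonzero local sections supported in $X\setminus U$, so this set is dense in $\supp\cE_\phi$. By continuity $\phi$ is bounded on $\supp\cE_\phi$, which is (b).
\end{proof}

Every morphism between objects with the trivial Stokes structure is filtered, and the Stokes cohomology of such an object is $H^*(X_{\log},V_0)$. Theorems~\ref{thm:existence}, \ref{thm:comparison} and~\ref{thm:regular} therefore contain the equivalence $\MIC_{\rm reg}(X)\simeq\MIC(X_\an)$ and the comparison $H^*_{\rm dR}(X,E)\simeq H^*_{\rm dR}(X_\an,E_\an)$ for regular $E$, which are Theorems 4.14 and 4.17 of \cite{Ach}.

\end{document}
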